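\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\En}{\mathsf{En}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Complete couplings of determinantal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

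\begin{abstract}
Every subset of an orthonormal basis spans a subspace, and thereby defines a determinantal probability measure. A complete coupling is a random assignment of one point to each basis vector which produces all these measures at once. Lyons asked whether the characters of a finite cyclic group always admit one. We show that they do not: no abelian group of order at least $160$ has a complete coupling, and sets of two and four characters already give a contradiction.

We then show that the obstruction does not depend on the group structure. No large uniformly bounded orthonormal system admits a complete coupling, and neither does a typical orthonormal basis of $\C^n$. In particular, the stationary determinantal processes on $\Z^d$ with projection kernels are not the level sets of a single random field.
\end{abstract}

\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

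\section{Introduction}

\subsection{Couplings of determinantal measures}

Let $E$ be a finite set. A $k$-dimensional subspace $H$ of $\C^E$ determines a probability measure $\P^H$ on the $k$-subsets of $E$, whose weights are the squared moduli of the maximal minors of an orthonormal basis of $H$. Lyons \cite{Lyons} showed that the geometry of subspaces is reflected in couplings of these measures. If $H\subseteq H'$, then samples of $\P^H$ and $\P^{H'}$ can be chosen so that the first is contained in the second. The complement of a sample of $\P^H$ is a sample of $\P^{H^\perp}$.

Section 10 of \cite{Lyons} asks how far this correspondence goes. Given an orthogonal decomposition $\C^E=H_1\oplus\dots\oplus H_r$, a \emph{complete coupling} is a random partition $(A_1,\dots,A_r)$ of $E$ such that, for every $I\subseteq[r]=\{1,\dots,r\}$, the union of the $A_i$ with $i\in I$ has the determinantal law associated with $\bigoplus_{i\in I}H_i$. When the $H_i$ are lines, this is a random bijection from $[r]$ to $E$ under which the image of every set has a prescribed law.

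\subsection{The question for cyclic groups}

Complete couplings need not exist. The case of lines was raised in matrix theory by Merikoski and Virtanen \cite{MV}, in connection with the determinantal conjecture of Marcus and de Oliveira, and Drury \cite{Drury} found a counterexample. Ercan \cite{Ercan} recently gave an explicit obstruction in dimension $4$ which survives small perturbations and embeds in higher dimensions.

These counterexamples are specially chosen matrices, and say nothing about a given basis. Lyons singled out the basis of characters of $\Z/n\Z$, for which computer experiments produce complete couplings for small $n$, and asked whether this persists \cite[Section 10]{Lyons}. The measures in question include the discrete analogues of the circular unitary ensemble, and are the finite versions of the stationary processes studied by Lyons and Steif \cite{LS}. We know of no earlier answer to this question. In this paper, we answer it in the negative.

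\subsection{Main results}

Let $(\Omega,\mu)$ be a probability space and let $f_1,\dots,f_n$ be orthonormal in $L^2(\Omega,\mu)$. For $I\subseteq[n]$ with $|I|=k$, set
\begin{equation}\label{eq:weight}
w_I(x_1,\dots,x_k)=\frac1{k!}\,\Big|\det\big(f_i(x_a)\big)_{i\in I,\,1\le a\le k}\Big|^2 .
\end{equation}
This is a symmetric probability density on $\Omega^k$, that of the determinantal process associated with the span of $(f_i)_{i\in I}$; see \cite{HKPV}. We say that a random element $\X=(\X_1,\dots,\X_n)$ of $\Omega^n$ \emph{realizes} $I$ if the points $\X_I=(\X_i)_{i\in I}$, listed in a uniformly random order, have density $w_I$. We call $\X$ a complete coupling if it realizes every $I$. When $\Omega$ is a set of $n$ points with the uniform measure, this is the definition given above.

\subsubsection{The case of characters}
The characters of a finite abelian group $G$ form an orthonormal basis for the uniform probability measure on $G$. We index the points $\X_\chi$ by the dual group $\Gh$.

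\begin{theorem}\label{thm:group}
Let $G$ be an abelian group of order $n\ge160$. No random family $(\X_\chi)_{\chi\in\Gh}$ of elements of $G$ realizes all sets of two characters and all sets of four characters. In particular, the characters of $\Z/n\Z$ admit no complete coupling for $n\ge160$.
\end{theorem}

The failure is not marginal. If the sets of four characters are realized, then the law of a pair is, on average, at total variation distance at least $\frac14-o(1)$ from the required one (Corollary \ref{cor:tv}).

\subsubsection{The bounded case}
The same conclusion holds without any algebraic structure.

\begin{theorem}\label{thm:bounded}
Let $C\ge1$, and let $k\ge2$ be an integer such that
\begin{equation}\label{eq:k}
k-1>32\,C^4\log(Ck).
\end{equation}
There is $n_0=n_0(C,k)$ with the following property. If $n\ge n_0$ and $f_1,\dots,f_n$ are orthonormal functions on a probability space with $|f_i|^2\le C$ for all $i$, then no random element of $\Omega^n$ realizes all sets of size $2$ and all sets of size $k$.
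\end{theorem}

This covers all large complex Hadamard matrices, as well as the trigonometric system on the circle. Some assumption of delocalization is needed, since functions with disjoint supports are completely coupled by independent points. We deduce from Theorem \ref{thm:bounded} a statement about stationary determinantal processes on $\Z^d$ (Corollary \ref{cor:stationary}).

\subsubsection{The generic case}
For a typical basis, pairs alone give a contradiction.

\begin{theorem}\label{thm:haar}
Let $U$ be Haar distributed on $\mathrm U(n)$, and set $f_i(x)=\sqrt n\,U_{ix}$ on the set $[n]$ with its uniform probability measure. With probability tending to $1$ as $n\to\infty$, the basis $(f_i)$ is such that no random element of $[n]^n$ realizes all sets of size $2$.
\end{theorem}

\subsection{Method of proof}

Kassel and L\'evy \cite{KL} enlarge a reference subspace by $k$ vectors, and show that the new determinantal weights are obtained from the reference weights by means of the square of a $k\times k$ determinant, whose size does not depend on that of the ground set. The standard weights \eqref{eq:weight} have the same form, with the reference subspace equal to zero. We keep $k$ fixed while $n$ grows, and compare what the small determinants say for two different values of $k$.

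For $k=2$, the cross term of the squared determinant biases \emph{every} pair $(\X_i,\X_j)$ by an amount of order one (Proposition \ref{prop:bias}). For larger $k$, the size of the determinant limits how much $k$ of the points can differ from independent ones (Lemma \ref{lem:domination}). We give two ways of showing that these constraints are incompatible.

\subsubsection{The additive method}
For characters, the total bias is a bilinear character sum over the graph of $\chi\mapsto\X_\chi$. Such a sum can only be large if this graph contains of order $n^3$ parallelograms. The $4\times4$ determinants show that it contains $O(n^2)$ of them on average. Bounding a bilinear sum by an additive energy is a standard step in additive combinatorics, used for instance by Bourgain \cite{Bourgain}.

\subsubsection{The analytic method}
In general, biasing all the pairs among $k$ points requires a density of order $e^{ck^2}$ with respect to independent points, whereas Hadamard's inequality allows only $(Ck)^k$. We make this precise with a Riesz product, which we evaluate as one counts subgraphs in a quasi-random graph \cite{CGW}.

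The first method gives a small explicit threshold, and the second applies to every bounded system. Either one answers Lyons' question.

\subsection{Organization of the paper}

Section \ref{sec:toolbox} collects three elementary facts, and Section \ref{sec:bias} computes the bias of pairs. Theorems \ref{thm:group}, \ref{thm:bounded} and \ref{thm:haar} are proved in Sections \ref{sec:group}, \ref{sec:bounded} and \ref{sec:haar} respectively. Section \ref{sec:remarks} discusses the coupling problems which remain open.

\section{Determinantal toolbox}\label{sec:toolbox}

In this section, $f_1,\dots,f_n$ is an orthonormal system on $(\Omega,\mu)$. All integrals are taken with respect to powers of $\mu$, and $\avg$ denotes a uniform average over a finite set. We write $\Delta_I(x)$ for the determinant in \eqref{eq:weight}. Note that $\X$ realizes $I$ if and only if $\E[\Phi(\X_I)]=\int\Phi\,w_I$ for every symmetric measurable function $\Phi$ which is bounded or non-negative.

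\subsection{A signed coupling}

Let us first observe that the equations defining a complete coupling can always be solved by a signed measure, so that any obstruction must come from positivity. On $\Omega^n$, consider the function
\[q(x)=\Re\Big(f_1(x_1)\cdots f_n(x_n)\,\ol{\Delta_{[n]}(x)}\Big).\]
Let us expand the determinant and integrate out the variables $x_j$ with $j\notin I$. By orthonormality, only the permutations which fix every such $j$ contribute, and we obtain $\Re\big(\prod_{i\in I}f_i(x_i)\,\ol{\Delta_I(x_I)}\big)$. The symmetrization of this function is $w_I$.

\subsection{An upper bound for ordered points}

Realizing $I$ prescribes only the unordered set of the points $\X_I$. This is enough to bound the law of the ordered points.

\begin{lemma}\label{lem:domination}
Assume that $\X$ realizes a set $I$ of size $k$. Let $\Psi\ge0$ be a measurable function on $\Omega^k$ which is invariant under a group of $g$ permutations of the coordinates. Then
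\[\E[\Psi(\X_I)]\le\frac1g\int\Psi\,|\Delta_I|^2 .\]
If moreover $|f_i|^2\le C$ for all $i$, then $\E[\Psi(\X_I)]\le(Ck)^k\int\Psi$.
\end{lemma}

\begin{proof}
The sum $\Phi$ of the $k!$ functions obtained from $\Psi$ by permuting the coordinates is symmetric, and $\Phi\ge g\Psi$. Hence $g\,\E[\Psi(\X_I)]\le\int\Phi\,w_I=\int\Psi\,|\Delta_I|^2$. The second assertion follows from Hadamard's inequality, since each column of the matrix has squared norm at most $Ck$.
\end{proof}

\subsection{A bilinear estimate}

\begin{lemma}\label{lem:bilinear}
For all bounded functions $F:[n]\to\C$ and $F':\Omega\to\C$, the second being measurable,
\[\Big|\avg_{i\in[n]}\int\ol{f_i(y)}\,F(i)F'(y)\,d\mu(y)\Big|\le n^{-1/2}\,\|F\|_\infty\|F'\|_\infty .\]
\end{lemma}

\begin{proof}
The function $\sum_iF(i)\ol{f_i}$ has $L^2$ norm at most $\sqrt n\,\|F\|_\infty$. It suffices to apply the Cauchy--Schwarz inequality.
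\end{proof}

\section{The bias of pairs}\label{sec:bias}

For $i,j\in[n]$, let us define the \emph{exchange function}
\begin{equation}\label{eq:W}
W_{ij}(x,y)=\Re\Big(f_i(x)f_j(y)\,\ol{f_i(y)f_j(x)}\Big).
\end{equation}
It is symmetric in $x$ and $y$, so that its mean is prescribed as soon as the pair $\{i,j\}$ is realized. Expanding the $2\times2$ determinant, we find
\begin{equation}\label{eq:w2}
w_{\{i,j\}}(x,y)=\tfrac12|f_i(x)f_j(y)|^2+\tfrac12|f_i(y)f_j(x)|^2-W_{ij}(x,y).
\end{equation}

\begin{proposition}\label{prop:bias}
Assume that $|f_i|^2\le C$ for all $i$, and that $\X$ realizes all sets of size $2$. Then
\[\frac1{n^2}\sum_{i\ne j}\E\big[W_{ij}(\X_i,\X_j)\big]\le-\frac12+\frac{C^4}{\sqrt n}.\]
\end{proposition}

\begin{proof}
The right-hand side of \eqref{eq:w2} vanishes when $i=j$. Using the symmetry of $W_{ij}$, we can therefore write the quantity to be bounded as
\begin{equation}\label{eq:twoterms}
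\avg_{i,j\in[n]}\iint|f_i(x)f_j(y)|^2\,W_{ij}(x,y)\ -\ \avg_{i,j\in[n]}\iint W_{ij}(x,y)^2 .
\end{equation}
In the first term, let us fix $j$ and $x$, and apply Lemma \ref{lem:bilinear} with $F(i)=|f_i(x)|^2f_i(x)$ and $F'(y)=|f_j(y)|^2f_j(y)\ol{f_j(x)}$. This term is at most $C^{7/2}n^{-1/2}$, and $C\ge1$ since the $f_i$ have norm $1$.

For the second term, the identity $2(\Re z)^2=|z|^2+\Re(z^2)$ gives
\[2\iint W_{ij}^2=\Big(\int|f_i|^2|f_j|^2\Big)^2+\Big|\int f_i^2\,\ol{f_j}^{\,2}\Big|^2 .\]
We drop the last summand and apply Jensen's inequality twice, to find
\[2\avg_{i,j}\iint W_{ij}^2\ge\Big(\int\big(\avg_i|f_i|^2\big)^2\Big)^2\ge\Big(\int\avg_i|f_i|^2\Big)^4=1 .\]
The result follows from \eqref{eq:twoterms}.
\end{proof}

\section{Characters of finite abelian groups}\label{sec:group}

In this section, $G$ is an abelian group of order $n\ge2$, written additively, and $\Gh$ is written multiplicatively. We denote by $u\in[1/n,1]$ the proportion of characters $\eta$ such that $\eta^2=1$.

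Let us write the group $\Gamma=\Gh\times G$ additively. For $a=(\chi,x)$ and $b=(\psi,y)$ in $\Gamma$, we set
\[Q(a)=\chi(x)\quad\text{and}\quad B(a,b)=\chi(y)\psi(x),\quad\text{so that}\quad Q(a-b)=Q(a)Q(b)\ol{B(a,b)} .\]
The function $B$ is a character in each variable, and $B(a,\cdot)$ is trivial only if $a=0$. The exchange function \eqref{eq:W} is $W_{\chi\psi}(x,y)=\Re Q(a-b)$.

To a family $(\X_\chi)_{\chi\in\Gh}$ we associate its graph $\Lambda=\{(\chi,\X_\chi):\chi\in\Gh\}$, which has $n$ elements, and the two numbers
\[Z=\sum_{a,b\in\Lambda}Q(a-b)\quad\text{and}\quad\En=\big|\{(a_1,a_2,a_3,a_4)\in\Lambda^4:a_1+a_4=a_2+a_3\}\big| .\]
The second one is the additive energy of $\Lambda$.

\subsection{A deterministic inequality}

\begin{proposition}\label{prop:energy}
For every family $(\X_\chi)$, one has $|Z|^4\le n^5\,\En$.
\end{proposition}

\begin{proof}
For $b\in\Gamma$, set $F(b)=\sum_{a\in\Lambda}Q(a)\ol{B(a,b)}$. Then $Z=\sum_{b\in\Lambda}Q(b)F(b)$, and H\"older's inequality yields
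\[|Z|^4\le n^3\sum_{b\in\Lambda}|F(b)|^4\le n^3\sum_{b\in\Gamma}|F(b)|^4 .\]
Let us expand the fourth power. By orthogonality of the characters of $\Gamma$, the last sum equals $n^2$ times the sum of $Q(a_1)Q(a_4)\ol{Q(a_2)Q(a_3)}$ over the quadruples counted by $\En$. It is thus at most $n^2\En$.
\end{proof}

\subsection{Sets of two characters}

Here the bias can be computed exactly. For $\chi\ne\psi$ and $\eta=\chi\ol\psi$, we have $W_{\chi\psi}(x,y)=\Re\eta(x-y)$, and \eqref{eq:w2} reads $w_{\{\chi,\psi\}}=1-W_{\chi\psi}$. Hence
\[\iint W_{\chi\psi}\,w_{\{\chi,\psi\}}=-\int(\Re\eta)^2=\begin{cases}-1&\text{if }\eta^2=1,\\-\frac12&\text{otherwise.}\end{cases}\]
Among the $n(n-1)$ ordered pairs of distinct characters, $n(un-1)$ fall in the first case. Therefore,
\begin{equation}\label{eq:meanZ}
n+\sum_{\chi\ne\psi}\iint W_{\chi\psi}\,w_{\{\chi,\psi\}}=-\frac{n^2}2\Big(1+u-\frac4n\Big).
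\end{equation}
Since $\Re Z=n+\sum_{\chi\ne\psi}W_{\chi\psi}(\X_\chi,\X_\psi)$, this is the value of $\E[\Re Z]$ whenever all pairs are realized.

\subsection{Sets of four characters}

Let us compute the determinant of a parallelogram of characters on a parallelogram of points. We set $h(\alpha,s)=|1-\alpha(s)|^2$.

\begin{lemma}\label{lem:det4}
Consider the $4\times4$ matrix of the values of the characters $\chi,\chi\alpha,\chi\beta,\chi\alpha\beta$ at the points $x,x+s,x+t,x+s+t$. The modulus of its determinant is
\[\delta(\alpha,\beta,s,t)=\big|h(\alpha,s)h(\beta,t)-h(\alpha,t)h(\beta,s)\big| .\]
Moreover, the average of $\delta^2$ over $\Gh^2\times G^2$ is at most $40+48u+8u^2$.
\end{lemma}

\begin{proof}
Multiplying rows and columns by numbers of modulus $1$, we may assume that $\chi=1$ and $x=0$. Setting $a=\alpha(s)$, $b=\alpha(t)$, $c=\beta(s)$ and $d=\beta(t)$, we have
\[\det\begin{pmatrix}1&1&1&1\\1&a&b&ab\\1&c&d&cd\\1&ac&bd&abcd\end{pmatrix}=\pm\big(bc(1-a)^2(1-d)^2-ad(1-b)^2(1-c)^2\big).\]
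Since $(1-z)^2=-z|1-z|^2$ when $|z|=1$, the first assertion follows.

The averages of $\alpha(s)$ and $\alpha(s)^2$ over $\Gh\times G$ are $1/n$ and $u$. The averages of $h$ and $h^2$ are thus
\[m_1=2-\frac2n\quad\text{and}\quad m_2=6+2u-\frac8n .\]
Expanding the square and applying Jensen's inequality twice, we find
\[\avg\delta^2=2m_2^2-2\avg_{\alpha,\beta}\Big(\avg_s h(\alpha,s)h(\beta,s)\Big)^2\le2m_2^2-2m_1^4 .\]
For $n\ge2$, we have $m_2^2\le(6+2u)^2-64/n$ and $m_1^4\ge16-64/n$. Hence $\avg\delta^2\le2(6+2u)^2-32$, which is the stated bound.
\end{proof}

\begin{proposition}\label{prop:meanenergy}
If $(\X_\chi)$ realizes all sets of four characters, then
\[\E[\En]\le(3+u)^2n^2\quad\text{and}\quad\E|Z|\le\sqrt{3+u}\ n^{7/4}.\]
\end{proposition}

\begin{proof}
The number $\En$ counts the triples $(\chi,\alpha,\beta)\in\Gh^3$ such that
\begin{equation}\label{eq:relation}
\X_\chi+\X_{\chi\alpha\beta}=\X_{\chi\alpha}+\X_{\chi\beta}.
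\end{equation}
The four characters involved are distinct unless $\alpha=1$, $\beta=1$, $\alpha=\beta$ or $\alpha\beta=1$. These exceptional cases account for at most $4n^2$ triples.

Consider any other triple. The indicator of the relation $x_1+x_4=x_2+x_3$ is invariant under a group of $8$ permutations, and the solutions of this relation are the quadruples $(x,x+s,x+t,x+s+t)$. By Lemmas \ref{lem:domination} and \ref{lem:det4}, the probability of \eqref{eq:relation} is at most
\[\frac1{8n^4}\sum_{x,s,t\in G}\delta(\alpha,\beta,s,t)^2=\frac1{8n}\avg_{s,t}\delta(\alpha,\beta,s,t)^2 .\]
Summing over $(\chi,\alpha,\beta)$, we obtain
\[\E[\En]\le4n^2+\frac{n^2}8\,(40+48u+8u^2)=(3+u)^2n^2 .\]
The second inequality follows from Proposition \ref{prop:energy}, since $(\E|Z|)^4\le\E[|Z|^4]$.
\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Assume that all sets of two and of four characters are realized. Comparing \eqref{eq:meanZ} with Proposition \ref{prop:meanenergy}, we find
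\[\frac{1+u-4/n}{\sqrt{3+u}}\le2n^{-1/4}.\]
The left-hand side increases with $u$, and $u\ge1/n$. For $n\ge160$, it is therefore at least
\[\frac{1-3/n}{\sqrt{3+1/n}}\ge\frac{157/160}{\sqrt{3+1/160}}>0.565 .\]
The right-hand side is at most $2\cdot160^{-1/4}<0.563$, a contradiction.
\end{proof}

The same computation measures how far the pairs must be from their prescribed laws.

\begin{corollary}\label{cor:tv}
Assume that $(\X_\chi)$ realizes all sets of four characters. For $\chi\ne\psi$, let $d_{\chi\psi}$ be the total variation distance between the symmetrized law of $(\X_\chi,\X_\psi)$ and the law with density $w_{\{\chi,\psi\}}$. Then
\[\avg_{\chi\ne\psi}d_{\chi\psi}\ge\frac14-\frac3{4n}-n^{-1/4}.\]
\end{corollary}

\begin{proof}
Since $|W_{\chi\psi}|\le1$, the number $\E[\Re Z]$ differs from \eqref{eq:meanZ} by at most $2\sum_{\chi\ne\psi}d_{\chi\psi}$. Now \eqref{eq:meanZ} is at most $-n(n-3)/2$, whereas $\E[\Re Z]\ge-2n^{7/4}$ by Proposition \ref{prop:meanenergy}. It remains to divide by $2n^2$.
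\end{proof}

For some groups, the obstruction appears much earlier.

\begin{proposition}
If $G=(\Z/2\Z)^m$ with $m\ge4$, then no random family realizes all sets of two characters.
\end{proposition}

\begin{proof}
The function $W_{\chi\psi}$ takes the values $\pm1$, and $w_{\{\chi,\psi\}}=1-W_{\chi\psi}$. If all pairs are realized, then almost surely $Q(a-b)=-1$ for all distinct $a,b\in\Lambda$. Let us translate $\Lambda$ so that it contains $0$. Its $n-1$ other elements then satisfy $B(a,a)=1$, and $B(a,b)=-1$ for $a\ne b$. Seeing $B$ as a bilinear form on $\mathbb F_2^{2m}$, their Gram matrix is the sum of the identity and the all-ones matrix, and has rank at least $n-2$. Hence $2^m-2\le2m$, which forces $m\le3$.
\end{proof}

\section{Bounded orthonormal systems}\label{sec:bounded}

We now turn to the second method. Throughout this section, $f_1,\dots,f_n$ is an orthonormal system with $|f_i|^2\le C$, and $2\le k\le n$. We set $K=\binom k2$ and $\lambda=1/(4C^4)$. For $\mathbf i\in[n]^k$ and $x\in\Omega^k$, let us define the Riesz product
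\[R(\mathbf i,x)=\prod_{1\le a<b\le k}\big(1-\lambda W_{i_ai_b}(x_a,x_b)\big).\]
Since $|W_{ij}|\le C^2$, we have $\lambda|W_{ij}|\le\frac14$, and $R$ is positive.

\subsection{The Riesz product at independent points}

\begin{proposition}\label{prop:independent}
One has
\[\avg_{\mathbf i\in[n]^k}\int R(\mathbf i,x)\le1+\Big(\frac54\Big)^Kn^{-1/2}.\]
\end{proposition}

\begin{proof}
Let us expand $R$ as a sum over the sets $S$ of pairs $a<b$. The empty set contributes $1$. Consider a non-empty set $S$ and choose a pair $(a,b)$ in it. The term indexed by $S$ is the real part of
\[(-\lambda)^{|S|}\ \ol{f_{i_a}(x_b)}\cdot f_{i_a}(x_a)\,f_{i_b}(x_b)\,\ol{f_{i_b}(x_a)}\prod_{(c,d)\in S\setminus\{(a,b)\}}W_{i_ci_d}(x_c,x_d).\]
Apart from $\ol{f_{i_a}(x_b)}$, no factor depends on both of the variables $i_a$ and $x_b$. Let us fix all the other variables and apply Lemma \ref{lem:bilinear}. We find that the contribution of $S$ is at most $(\lambda C^2)^{|S|}n^{-1/2}\le4^{-|S|}n^{-1/2}$ in absolute value. Summing over $S$ gives the result.
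\end{proof}

\subsection{The Riesz product at coupled points}

Given a random element $\X$ of $\Omega^n$, let $\mathbf i$ be a uniformly random $k$-tuple of \emph{distinct} indices, independent of $\X$. We write $\X_{\mathbf i}=(\X_{i_1},\dots,\X_{i_k})$.

\begin{proposition}\label{prop:coupled}
If $n\ge4C^8$ and $\X$ realizes all sets of size $2$, then
\[\log\E\big[R(\mathbf i,\X_{\mathbf i})\big]\ge K\Big(\frac1{16C^4}-\frac1{4\sqrt n}\Big).\]
\end{proposition}

\begin{proof}
The bound of Proposition \ref{prop:bias} is non-positive, so that it still holds with $n(n-1)$ in place of $n^2$ in the denominator. Hence, for all $a<b$,
\[\E\big[W_{i_ai_b}(\X_{i_a},\X_{i_b})\big]\le-\frac12+\frac{C^4}{\sqrt n}.\]
Using Jensen's inequality, and the inequality $\log(1-v)\ge-v-v^2$ for $|v|\le\frac14$, we obtain
\[\log\E[R]\ge\E[\log R]\ge K\Big(\frac\lambda2-\frac{\lambda C^4}{\sqrt n}-\lambda^2C^4\Big),\]
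which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Assume that $n\ge\max(k,4C^8)$ and that $\X$ realizes all sets of size $2$ and of size $k$. Let us apply Lemma \ref{lem:domination} for each value of $\mathbf i$. Since $R$ is positive, we may then add the tuples with repeated indices to the sum, and Proposition \ref{prop:independent} gives
\[\E\big[R(\mathbf i,\X_{\mathbf i})\big]\le(Ck)^k\,\frac{n^k}{n(n-1)\cdots(n-k+1)}\Big(1+\Big(\frac54\Big)^Kn^{-1/2}\Big).\]
Combining this with Proposition \ref{prop:coupled}, we find
\[\frac{k(k-1)}{32C^4}\le k\log(Ck)+\varepsilon_k(n),\]
where $\varepsilon_k(n)$ depends only on $k$ and $n$, and tends to $0$ as $n\to\infty$. By \eqref{eq:k}, this is false as soon as $n$ is large enough in terms of $C$ and $k$.
\end{proof}

\subsection{Stationary processes}

Let $\T^d$ be the torus with its Haar probability measure, and for $v\in\Z^d$, set $e_v(\theta)=e^{2\pi\mathrm i\,v\cdot\theta}$. To each Borel set $A\subseteq\T^d$ corresponds the stationary determinantal measure $\P^A$ on subsets of $\Z^d$ with kernel $(v,v')\mapsto\int_Ae_v\ol{e_{v'}}$; see \cite{LS}. Disjoint sets $A$ give orthogonal subspaces of $\ell^2(\Z^d)$. In this setting, the analogue of a complete coupling is a labelling of the sites by frequencies.

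\begin{corollary}\label{cor:stationary}
Let $d\ge1$. There is no family $(\Theta_v)_{v\in\Z^d}$ of $\T^d$-valued random variables such that, for every Borel set $A\subseteq\T^d$, the random set $\{v:\Theta_v\in A\}$ has law $\P^A$.
\end{corollary}

\begin{proof}
Assume that such a family exists. Let $I\subset\Z^d$ have $k$ elements, let $\nu$ be the symmetrized law of $(\Theta_v)_{v\in I}$, and let $\nu'$ be the measure with density $w_I$ for the orthonormal system $(e_v)$. By the Cauchy--Binet--Andr\'eief formula,
\[\nu(A^k)=\det\Big(\int_Ae_v\ol{e_{v'}}\Big)_{v,v'\in I}=\nu'(A^k)\]
for every $A$. Both measures being symmetric, inclusion and exclusion shows that they agree on $A_1\times\dots\times A_k$ whenever the $A_a$ are pairwise disjoint. They therefore agree on the set of $k$-tuples of distinct points. This set has full mass for $\nu'$, so that $\nu=\nu'$.

Thus $\Theta$ realizes every finite subset of $\Z^d$, which contradicts Theorem \ref{thm:bounded} with $C=1$.
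\end{proof}

\section{Random orthonormal bases}\label{sec:haar}

In this short section, we show that for a Haar distributed basis, no single permutation has the bias required by Proposition \ref{prop:bias}. We use the following concentration inequality \cite[Theorem 5.17]{Meckes}. If $F:\mathrm U(n)\to\mathbb R$ is $L$-Lipschitz for the Hilbert--Schmidt norm, then for all $t>0$,
\begin{equation}\label{eq:concentration}
\P\big(F(U)\ge\E[F(U)]+t\big)\le\exp\Big(-\frac{(n-2)t^2}{24L^2}\Big).
\end{equation}

\begin{lemma}\label{lem:haar}
With probability tending to $1$, we have $n|U_{ix}|^2\le6\log n$ for all $i$ and $x$, and
\[\Re\tr\big((DUP)^2\big)\ge-n^{2/3}-4\]
for all permutation matrices $P$ and all diagonal matrices $D$ of operator norm at most $1$.
\end{lemma}

\begin{proof}
The first assertion follows from a union bound, since $\P(n|U_{ix}|^2>s)=(1-s/n)^{n-1}\le e^{-s/2}$ for $0\le s\le n$ and $n\ge2$.

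For fixed $D$ and $P$, the function $U\mapsto-\Re\tr((DUP)^2)$ is $2\sqrt n$-Lipschitz. It has mean zero, because $\mathrm iU$ has the same law as $U$. By \eqref{eq:concentration}, it exceeds $n^{2/3}$ with probability at most $\exp(-n^{4/3}/200)$ for large $n$. Rounding the real and imaginary parts of the entries of $D$ towards zero, to multiples of $1/n$, changes $D$ by at most $2/n$ in operator norm, and changes the trace by at most $4$. There are at most $n!\,(2n+1)^{2n}=e^{O(n\log n)}$ pairs formed by a permutation matrix and a rounded matrix, and a second union bound concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:haar}]
Let $U$ satisfy the conclusions of Lemma \ref{lem:haar}, and set $C=6\log n$. Given a permutation $\sigma$ of $[n]$, let $P$ be such that $(UP)_{ij}=U_{i\sigma(j)}$, and let $D$ have diagonal entries $\ol{f_i(\sigma(i))}/\sqrt C$. Then
\[\sum_{i,j}W_{ij}(\sigma(i),\sigma(j))=nC\,\Re\tr\big((DUP)^2\big).\]
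The terms with $i=j$ add up to at most $nC^2$, so that for every $\sigma$,
\[\frac1{n^2}\sum_{i\ne j}W_{ij}(\sigma(i),\sigma(j))\ge-\frac{C(n^{2/3}+4)+C^2}n .\]
If $\X$ realizes all pairs, then its points are almost surely distinct, and it is a random permutation. The right-hand side above tends to $0$, whereas the bound of Proposition \ref{prop:bias} tends to $-\frac12$. This is a contradiction for large $n$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Connected spanning subgraphs}

Our results can be read in the setting of \cite{KL}. There, a family of $1$-forms $(\theta_i)_{i\in I}$ on a graph defines a random connected spanning subgraph $K_I$, which is a spanning tree with $|I|$ additional edges. For unit conductances, its weight is $|\det(\theta_i(c_j))|^2$, where $(c_j)$ is an integral basis of its cycles. One might hope to find a single random tree $T$ and one random edge $e_i$ for each form, such that $T\cup\{e_i:i\in I\}$ has the law of $K_I$ for every $I$.

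This is impossible in general. Consider $n\ge160$ triangles glued at a common vertex and indexed by $G=\Z/n\Z$, and let $\theta_\chi$ have circulation $\chi(x)$ around the triangle $x$. The set of triangles contained in $K_I$ has the determinantal law associated with $I$. The triangles closed by the edges $e_\chi$ would then form a complete coupling, contrary to Theorem \ref{thm:group}.

\subsection{Weaker couplings}

Our proofs use the constraints attached to all the pairs of indices, and these pairs overlap. They give no information on Lyons' question of whether, for two orthogonal subspaces $H_1$ and $H_2$, samples of $\P^{H_1}$ and $\P^{H_2}$ can be chosen disjoint with union distributed as $\P^{H_1\oplus H_2}$ \cite[Section 10]{Lyons}. As far as we know, that question is open. Nor do we know whether the measures attached to all sets of characters admit a simultaneous coupling which is only required to be increasing in the set.

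\subsection{The threshold}

The number $160$ reflects the losses in H\"older's inequality and in Lemma \ref{lem:domination}, and we do not expect it to be sharp. We have not determined the smallest $n$ for which $\Z/n\Z$ has no complete coupling. By Theorem \ref{thm:group}, the classification of the abelian groups which have one is now a finite problem.

\end{document}
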